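\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pn}{\hat{\mathbb{P}}_n}
\newcommand{\toA}{\stackrel{\mathcal{A}}{\rightarrow}}

\title{A short proof of the convergence of the log-concave maximum likelihood estimator of a multidimensional density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Cule and Samworth on log-concave density estimation in $\R^d$. The theorem states that, under mild integrability conditions, the true density has a unique closest log-concave density in the Kullback--Leibler sense, and that the maximum likelihood estimator converges to it almost surely in exponentially weighted norms. Our proof uses one selection principle twice. Applied to a small power of the estimator, it shows that the estimator stays bounded; applied to the estimator itself, it yields the limit. No preliminary lower bound or tightness estimate is needed, and no uniform law of large numbers or theory of weak convergence. The only probabilistic limit theorem used is the ordinary strong law.
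\end{abstract}

\section{Introduction}

A shape constraint can make it possible to estimate a density by maximum likelihood with no tuning parameter, as \citet{Grenander1956} showed for monotonicity. For log-concavity on the real line, the estimator was studied by \citet{Walther2002}, and its consistency was established by \citet{PWM2007} and \citet{DR2009}. In $\R^d$, \citet{CSS2010} proved that the log-concave maximum likelihood estimator $\hat f_n$ exists and is unique.

The limiting behaviour of $\hat f_n$, for a sample from a density $f_0$ that need not be log-concave, is described by Theorem~4 of \citet{CS2010}. There is a unique log-concave density $f^*$ of least Kullback--Leibler divergence from $f_0$, and
\[
\int_{\R^d} e^{a\|x\|}|\hat f_n(x) - f^*(x)| \, dx \stackrel{a.s.}{\rightarrow} 0
\]
for every $a$ below the exponential decay rate of $f^*$. The weighted supremum norm also tends to zero when $f^*$ is continuous. The original proof bounds $\hat f_n$ from above, bounds it from below on compact sets, and deduces tightness. It then identifies the limit using a uniform law of large numbers for convex sets and an Orlicz norm inequality. A separate argument, based on Lebesgue's differentiation theorem, turns convergence in distribution into convergence in the weighted norms; see \citet{SHD2011} for another treatment of this step.

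The simplest earlier route that we know, and the closest to ours, is that of \citet{DSS2011}, which is also followed in the survey of \citet{Samworth2018}. These authors regard the estimator as a function of the empirical distribution and prove that this function is continuous in Wasserstein distance, a result made quantitative by \citet{BS2021}. Such continuity is more than the theorem requires. Even the part of their argument needed for consistency, however, passes through a volume estimate for level sets, uniform control of the probabilities of convex sets (their Lemmas~2.1 and~2.13), pointwise lower bounds and a common exponential envelope. A subsequence is then extracted and its limit identified through Skorokhod's representation theorem. The weighted norms still have to be imported from \citet{CS2010} or \citet{SHD2011}.

In this paper, we extract the subsequence first, and find that these preliminary estimates can be dispensed with. A sequence of densities may fail to converge because it loses mass or because its peaks grow without bound. Loss of mass is excluded after taking the limit: a limit with optimal likelihood and integral less than one could be improved by normalising it. Growth of the peaks is excluded by rescaling. If $\sup f_n = e^{M_n} \rightarrow \infty$, then the log-concave functions $f_n^{1/M_n}$ are bounded by $e$ and their integrals tend to zero. A subsequential limit then vanishes almost everywhere and yet has non-negative log-likelihood, which is impossible. The same argument gives the existence of $f^*$, the existence of $\hat f_n$ and the convergence of one to the other.

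The general strategy is that of \citet{Wald1949}, and enlarging a model to include limits of deficient mass goes back to \citet{KW1956} and \citet{Bahadur1967}. The limit that we use is the hypo-limit of variational analysis \citep[Chapter~7]{RW1998}. \citet{RW2020} base a general consistency theory on it, allowing both log-concavity and misspecification, for classes that are closed under such limits. The class of all log-concave densities is neither closed in this sense nor uniformly bounded. Our contribution is the rescaling argument, together with the observation that it lets Wald's method prove the whole theorem.

Section~\ref{Sec:Limits} proves the selection principle, including convergence in the weighted norms. Section~\ref{Sec:Main} applies it to the likelihood and proves the theorem. Three elementary bounds are verified in the Appendix.

\section{Limits of log-concave functions}
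\label{Sec:Limits}

A function $f:\R^d \rightarrow [0,\infty)$ is \emph{log-concave} if $f((1-t)x+ty) \geq f(x)^{1-t}f(y)^t$ for all $x,y \in \R^d$ and $t \in (0,1)$. We take the following textbook facts for granted.
\begin{itemize}
\item[(C1)] A convex set with empty interior lies in a hyperplane \citep[Theorem~6.2]{Rockafellar1970}.
\item[(C2)] A log-concave function $f$ is continuous almost everywhere. Indeed, it is continuous off the boundary of the convex set $\{f>0\}$ \citep[Theorem~10.1]{Rockafellar1970}, and this boundary is Lebesgue null \citep{Lang1986}.
\item[(C3)] A log-concave density agrees almost everywhere with exactly one upper semi-continuous log-concave function, namely its least upper semi-continuous majorant, or \emph{closure} \citep[Corollary~7.3.4 and Theorem~7.4]{Rockafellar1970}.
\end{itemize}

The bounds in our first lemma are known, and each is proved in a few lines in the Appendix. Parts~(a) and~(c) follow the reasoning of \citet[Lemma~1]{CS2010}; for a stronger form of~(b), see \citet{FMW2016}.

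\begin{lemma}
\label{Lemma:Elem}
Let $f$ be a log-concave function on $\R^d$.
\begin{enumerate}
\item Let $a,R>0$. If $f \leq C$, $f(z)>0$ and $f(y) \leq f(z)e^{-aR}$ whenever $\|y-z\|=R$, then $f(x) \leq Ce^{a(R-\|x-z\|)}$ for all $x$.
\item If $f$ is a density, then $M = \log \sup f$ is finite, and $\int f^t \leq t^{-d}e^{-(1-t)M}$ for $t \in (0,1)$.
\item If $f$ is a density, then $f(x) \leq e^{-a_0\|x\|+b_0}$ for some $a_0>0$, $b_0 \in \R$ and all $x$.
\end{enumerate}
\end{lemma}

For a probability measure $P$ on $\R^d$ and a bounded Borel function $f \geq 0$, define the log-likelihood
\[
L(f,P) = \int_{\R^d} \log f \, dP \in [-\infty,\infty).
\]
Let $B_1 = \R^d$, let $B_2,B_3,\ldots$ be the open balls with rational centres and radii, and let $\mathcal{A}$ be the countable algebra generated by these sets. For probability measures, $P_n \toA P$ will mean that $P_n(A) \rightarrow P(A)$ for each $A \in \mathcal{A}$.

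The next result is the selection principle. Its construction and part~(a) are standard in variational analysis \citep[cf.][Theorems~7.6 and~7.17]{RW1998}, and part~(b) is Wald's argument. We give the proof in full. Note that the limit is allowed to vanish almost everywhere.

\begin{prop}
\label{Prop:Select}
Let $(f_n)$ be upper semi-continuous log-concave functions, all bounded by a constant $C$. There exist an upper semi-continuous log-concave function $f \leq C$ and a subsequence along which the following hold.
\begin{enumerate}
\item $f_n \rightarrow f$ almost everywhere, and uniformly on compact sets if $f$ is continuous.
\item $\limsup L(f_n,P_n) \leq L(f,P)$ whenever $P_n \toA P$.
\item Suppose that $\int f > 0$ and $f(x) \leq e^{-a_0\|x\|+b_0}$ for all $x$, where $a_0>0$. For every $a<a_0$, the function $e^{a\|x\|}|f_n(x)-f(x)|$ tends to zero in $L^1(\R^d)$, and uniformly on $\R^d$ if $f$ is continuous.
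\end{enumerate}
\end{prop}

\begin{proof}
By a diagonal argument, pass to a subsequence along which $s_j = \lim_n \sup_{B_j} f_n$ exists for every $j$, and set
\[
f(x) = \inf\{s_j : x \in B_j\}.
\]
Passing to a further subsequence does not change $f$. Each set $\{f<c\}$ is a union of sets $B_j$, so $f$ is upper semi-continuous. If $(1-t)x+ty \in B_k$, there are $B_i \ni x$ and $B_j \ni y$ with $(1-t)B_i+tB_j \subseteq B_k$, and the log-concavity of the $f_n$ gives $s_k \geq s_i^{1-t}s_j^t \geq f(x)^{1-t}f(y)^t$. Hence $f$ is log-concave. Since the $B_j$ are open,
\begin{equation}
\label{Eq:Upper}
\limsup f_n(x_n) \leq f(x) \quad \text{whenever } x_n \rightarrow x.
\end{equation}

(a) Let $x_n \rightarrow x$, where $f$ is continuous at $x$. Take a simplex with vertices $v_0,\ldots,v_d$ that has $x$ in its interior. By continuity of barycentric coordinates, there are balls $B_{j(i)} \ni v_i$ and a neighbourhood $U$ of $x$ such that $U \subseteq \mathrm{conv}\{y_0,\ldots,y_d\}$ for every choice of $y_i \in B_{j(i)}$. Once $x_n \in U$, log-concavity gives $f_n(x_n) \geq \min_i \sup_{B_{j(i)}} f_n$, so
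\[
\liminf f_n(x_n) \geq \min_i s_{j(i)} \geq \min_i f(v_i).
\]
Shrinking the simplex to $x$ and using~(\ref{Eq:Upper}), we obtain $f_n(x_n) \rightarrow f(x)$. By~(C2), the choice $x_n=x$ gives convergence almost everywhere. If $f$ is continuous, then $f_n(x_n)-f(x_n) \rightarrow 0$ for every convergent sequence $(x_n)$, which is uniform convergence on compact sets.

(b) The function
\[
h_k(x) = \frac{1}{k} + \min\{s_j : j \leq k, \ x \in B_j\}
\]
takes finitely many positive values, each on a set in $\mathcal{A}$. For fixed $k$ and all large $n$, we have $f_n \leq h_k$ on $\R^d$. Therefore
\[
\limsup_n L(f_n,P_n) \leq \lim_n L(h_k,P_n) = L(h_k,P).
\]
As $k \rightarrow \infty$, we have $h_k \downarrow f$, so $L(h_k,P) \downarrow L(f,P)$ by monotone convergence.

(c) Fix $a'$ with $\max(a,0)<a'<a_0$. By~(a), there is a point $z$ with $f_n(z) \rightarrow f(z)>0$. As $a'<a_0$, we can choose $R>0$ so that $f<f(z)e^{-a'R}$ on the sphere $S=\{y:\|y-z\|=R\}$. Then $f_n \leq f_n(z)e^{-a'R}$ on $S$ for all large $n$, since otherwise a convergent subsequence of offending points would contradict~(\ref{Eq:Upper}). Applying Lemma~\ref{Lemma:Elem}(a) to $f_n$, we find a constant $K$ such that
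\[
e^{a\|x\|}|f_n(x)-f(x)| \leq Ke^{-(a'-a)\|x\|}
\]
for all $x$ and all large $n$. The right-hand side is integrable and vanishes at infinity, so both assertions follow from~(a), the first by dominated convergence.
\end{proof}

\section{Convergence of the log-concave maximum likelihood estimator}
\label{Sec:Main}

Let $\F$ be the class of upper semi-continuous log-concave densities on $\R^d$. Let $P$ be a probability measure with $\int \|x\| \, dP(x)<\infty$ and $P(H)<1$ for every hyperplane $H$, and put
\[
L^*(P) = \sup_{f \in \F} L(f,P).
\]
The density $g_0(x) \propto e^{-\|x\|}$ shows that $L^*(P)>-\infty$. For any bounded, upper semi-continuous log-concave function $g$,
\begin{equation}
\label{Eq:Mass}
L(g,P)>-\infty \quad \Longrightarrow \quad \int g>0.
\end{equation}
Indeed, the convex set $\{g>0\}$ then has $P$-measure one, so it has non-empty interior by~(C1).

Part~(a) of the following lemma is the rescaling argument. The existence and uniqueness in part~(b) were first proved in this generality by \citet[Theorem~2.2]{DSS2011}, and we keep the geometric mean argument for uniqueness from \citet{CSS2010} and \citet{CS2010}.

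\begin{lemma}
\label{Lemma:Max}
Let $P$ be as above. Suppose that $P_n \toA P$, and that $f_n \in \F$ satisfy $\liminf L(f_n,P_n) \geq L^*(P)$.
\begin{enumerate}
\item The sequence $(f_n)$ is uniformly bounded.
\item The supremum $L^*(P)$ is finite and is attained at exactly one $f^* \in \F$. Some subsequence of $(f_n)$ satisfies the conclusions of Proposition~\ref{Prop:Select} with $f=f^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If not, pass to a subsequence with $1<M_n=\log\sup f_n \rightarrow \infty$. The functions $g_n=f_n^{1/M_n}$ are upper semi-continuous, log-concave and bounded by $e$. By Lemma~\ref{Lemma:Elem}(b) with $t=1/M_n$, and because $L^*(P)>-\infty$,
\[
\int g_n \leq M_n^d e^{1-M_n} \rightarrow 0, \qquad \liminf L(g_n,P_n) = \liminf \frac{L(f_n,P_n)}{M_n} \geq 0.
\]
Apply Proposition~\ref{Prop:Select} to $(g_n)$. The limit $g$ has $\int g=0$ by Fatou's lemma, and $L(g,P) \geq 0$ by Proposition~\ref{Prop:Select}(b). This contradicts~(\ref{Eq:Mass}).

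(b) We may now apply Proposition~\ref{Prop:Select} to $(f_n)$ itself. For the same two reasons, the limit $f$ satisfies
\begin{equation}
\label{Eq:Sub}
\int f \leq 1 \quad \text{and} \quad L(f,P) \geq L^*(P).
\end{equation}
As $f$ is bounded, $L^*(P)$ is finite. By~(\ref{Eq:Mass}), $m=\int f$ is positive, so $f/m \in \F$ and
\[
L^*(P) \geq L(f/m,P) \geq L^*(P)-\log m.
\]
Thus $m=1$, and $f$ attains the supremum.

If $f^*_1,f^*_2 \in \F$ both attain it, then $(f^*_1f^*_2)^{1/2}$ is bounded, upper semi-continuous and log-concave, and it satisfies~(\ref{Eq:Sub}) by the Cauchy--Schwarz inequality. As just shown, its integral must be one. Hence $\int (\sqrt{f^*_1}-\sqrt{f^*_2})^2=0$, and $f^*_1=f^*_2$ by~(C3).
\end{proof}

The hypotheses of the lemma can always be met by taking $P_n=P$ and a maximising sequence $(f_n)$. So $L(\cdot,P)$ has a unique maximiser in $\F$ for every such $P$.

Now let $X_1,X_2,\ldots$ be independent with density $f_0$ and distribution $P_0$, and let $\Pn$ be the empirical distribution of $X_1,\ldots,X_n$. With probability one, $X_1,\ldots,X_{d+1}$ lie in no hyperplane. For $n \geq d+1$, the function $L(\cdot,\Pn)$ therefore has a unique maximiser $\hat f_n \in \F$. This is the log-concave maximum likelihood estimator; nothing is lost by restricting to $\F$, since taking the closure of a density cannot lower its likelihood. Write $d_{KL}(f_0,f)=\int f_0\log(f_0/f)$ and $\log_+ x=\max(\log x,0)$.

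\begin{thm}[\citealp{CS2010}]
\label{Thm:Main}
Suppose that $\int \|x\|f_0(x)\,dx<\infty$ and $\int f_0\log_+ f_0<\infty$. Then $d_{KL}(f_0,\cdot)$ has a minimiser $f^*$ among all log-concave densities on $\R^d$, unique up to null sets. Let $a_0>0$ and $b_0 \in \R$ be any constants with $f^*(x) \leq e^{-a_0\|x\|+b_0}$ for all $x$. With probability one, for every $a<a_0$,
\[
\int_{\R^d} e^{a\|x\|}|\hat f_n(x)-f^*(x)|\,dx \rightarrow 0,
\]
and, when $f^*$ is continuous, also
\[
\sup_{x \in \R^d} e^{a\|x\|}|\hat f_n(x)-f^*(x)| \rightarrow 0.
\]
\end{thm}

\noindent\textbf{Remark:} Such constants $a_0$ and $b_0$ exist by Lemma~\ref{Lemma:Elem}(c). The original statement also assumes that the support of $f_0$ has non-empty interior. As in \citet{DSS2011}, that assumption is not needed, and the condition on $f_0\log_+ f_0$ serves only to express the result in terms of $d_{KL}$.

\begin{proof}
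By~(C3), we may work in $\F$: taking the closure changes none of the integrals in the statement, preserves the bound $e^{-a_0\|x\|+b_0}$, and leaves a continuous density unchanged.

The inequality $\log u \leq u$ gives $f_0\log f_0 \geq f_0\log g_0-g_0$. The two hypotheses therefore make $f_0\log f_0$ integrable, and
\[
d_{KL}(f_0,f) = \int f_0\log f_0 - L(f,P_0) \quad \text{for all } f \in \F.
\]
Since $P_0$ gives hyperplanes no mass, $L(\cdot,P_0)$ has a unique maximiser $f^* \in \F$, and this is the unique minimiser of the divergence.

The function $\log f^*$ is $P_0$-integrable, because it is bounded above and $L^*(P_0)$ is finite. Apply the strong law of large numbers to $\log f^*$ and to the indicators of the countably many sets in $\mathcal{A}$. On an event of probability one, $\Pn \toA P_0$ and
\[
L(\hat f_n,\Pn) \geq L(f^*,\Pn) \rightarrow L^*(P_0).
\]
Fix an outcome in this event. By Lemma~\ref{Lemma:Max}(b) and Proposition~\ref{Prop:Select}(c), every subsequence of $(\hat f_n)$ has a further subsequence that converges to $f^*$ in each of the stated norms. Hence so does the whole sequence.
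\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{Lemma:Elem}]
(a) Put $r=\|x-z\|$. If $r \leq R$, the bound follows from $f \leq C$. If $r>R$, let $t=R/r$. The point $y=(1-t)z+tx$ is at distance $R$ from $z$, so
\[
f(z)^{1-t}f(x)^t \leq f(y) \leq f(z)e^{-aR}.
\]
Hence $f(x) \leq f(z)e^{-ar} \leq Ce^{-ar}$.

(b) Integrating $f(z)^{1-t}f(x)^t \leq f((1-t)z+tx)$ over $x$ gives $f(z)^{1-t}\int f^t \leq t^{-d}$ whenever $f(z)>0$. Since $\int f^t>0$, both assertions follow on taking the supremum over $z$.

(c) By~(C2), $f$ has a continuity point $z$ with $f(z)>0$. The convex set $\{f>f(z)/e\}$ contains a ball and has finite volume. It is therefore bounded, because the volume of the convex hull of a fixed ball and a point $x$ tends to infinity with $\|x\|$. As $f$ is bounded by~(b), part~(a) applies with $R$ large and $a=1/R$.
\end{proof}

\end{document}
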